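\documentclass[a4paper,twoside]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,microtype}
\usepackage{hyperref}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\rel}{\mathbf{R}}
\newcommand{\cball}[2]{\mathbf{B}(#1,#2)}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Hol}[1]{C^{#1,1/2}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\without}{\sim}
\DeclareMathOperator{\restrict}{\llcorner}

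\newenvironment{guide}{\begin{quote}\footnotesize}{\end{quote}}

\begin{document}

\title{Failure of strong unique continuation on stationary integral varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	A stationary integral varifold in Euclidean space is constructed on
	which a coordinate function vanishes to infinite order at a point
	without vanishing near that point. This disproves, in every dimension
	at least two, a conjecture of Brena, Decio, and De~Lellis on harmonic
	functions on varifolds. The varifold is the sum of six Lipschitzian
	graphs of arbitrarily small slope, and its tangent cone at the point
	in question is a plane.

	The construction has three further consequences. Firstly, distinct
	stationary integral varifolds may have contact of infinite order at a
	branch point. Secondly, already in codimension one, the geodesic
	distance on such a varifold may fail to be H\"older continuous; no
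	modulus of continuity $(\log 1/t)^{-\beta}$ with $\beta>1$ is valid
	in general. Thirdly, Sobolev functions on stationary integral
	varifolds do not embed into H\"older continuous functions.
\end{abstract}

\paragraph{MSC-classes 2020} 49Q15, 35B60 (Primary); 46E35, 49Q05, 53C22,
35R35 (Secondary).

\section*{Introduction}

\subsection*{Overview}

Menne introduced Sobolev functions on varifolds in \cite{Men16b} with two aims:
to treat elliptic equations on singular surfaces, and to measure how well such
surfaces are locally connected. The principal class of surfaces for both aims
is that of stationary integral varifolds in Euclidean space. No nonanalytic
datum enters their definition. One may therefore expect them to share the
following two properties with analytic varieties.
\begin{enumerate}
	\item \label{item:ucp} A harmonic function which vanishes to infinite
	order at a point vanishes near that point.
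	\item \label{item:hoelder} The geodesic distance is locally H\"older
	continuous with respect to the Euclidean distance.
\end{enumerate}
The first property is a conjecture of Brena, Decio, and De~Lellis. The second
is the natural strengthening, for this class, of the continuity theorem of
\cite{Men16b}. The present paper shows that \emph{both properties fail}. They
fail for two dimensional varifolds, at a point with a unique planar tangent
cone, and in \eqref{item:ucp} the function may be taken to be linear.

The mechanism is that a stationary varifold can produce a cusp out of its own
singular set. Over the cusp, a plane of multiplicity two separates into two
sheets whose distance decays exponentially towards the tip. The remaining
sheets supply the force which is needed to hold this configuration.

\subsection*{Hypotheses}

The notation follows Federer \cite{Fed69} and Allard \cite{All72}, see
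Section~\ref{sec:notation}. All varifolds constructed here are of the following
special kind.

\begin{citing}[Graph hypothesis]
	Suppose $m$ and $n$ are integers, $2\le m<n$, $\varepsilon>0$, $G$ is a
	convex open neighbourhood of $0$ in $\rel^m$, and
	$U=G\times\rel^{n-m}$. Suppose $V$ is a stationary varifold in $U$
	which is the sum of the varifolds associated to the graphs of six
	functions $g_i:G\to\rel^{n-m}$ with
	\begin{equation*}
		g_i(0)=0,\qquad \Lip g_i\le\varepsilon,\qquad
		\|\Der g_i(x)\|\le\varepsilon|x|\quad
		\text{for $\mathscr L^m$ almost all $x$}.
	\end{equation*}
\end{citing}

Such a varifold is integral and has connected support. Its only tangent cone
at $0$ is the plane $\rel^m\times\{0\}$ with multiplicity six.

A locally Lipschitzian function $h:U\to\rel$ is called \emph{harmonic on $V$}
if
\begin{equation*}
	\textstyle\int\nabla^Vh\bullet\nabla^V\theta\ud\|V\|=0\quad
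	\text{for $\theta\in\mathscr D(U,\rel)$},
\end{equation*}
where $\nabla^V$ is the approximate tangential gradient.%
\footnote{This gradient represents the generalised weak derivative, see
\cite[8.7]{Men16a}. Thus $h$ is a weak solution of Laplace's equation in the
local Sobolev space $\mathbf H^{\mathrm{loc}}_2(V)$ of \cite{Men16b}.}
Linear functions are harmonic on every stationary varifold.

\subsection*{Known results}

\subsubsection*{Unique continuation}

On a smooth connected Riemannian manifold, property \eqref{item:ucp} is
classical, see Aronszajn \cite{Aro57} and Garofalo and Lin \cite{GL86}. Brena,
Decio, and De~Lellis formulated in \cite{BDD25} a series of conjectures on the
regularity of stationary integral varifolds. The first two of these concern the
size of the singular set. After the proof of $C^\infty$ rectifiability by
Brena, De~Lellis, and Franceschini \cite{BDF25}, they were settled in the
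preprints \cite{OAI26a,OAI26b}: the singular set has dimension at most $m-1$.
The last conjecture of the series reads as follows.

\begin{citing}[Conjecture, see {\cite[Conjecture~1.7]{BDD25}}]
	Suppose $V$ is a stationary integral varifold in an open subset $U$ of
	$\rel^n$, $h:U\to\rel$ is of class $1$ and harmonic on $V$,
	$a\in\spt\|V\|$, and
	\begin{equation*}
		\textstyle\lim_{r\to0+}r^{-N}\int_{\cball ar}h^2\ud\|V\|=0\quad
		\text{for every positive integer $N$}.
	\end{equation*}

	Then $h$ vanishes on the intersection of $\spt\|V\|$ with some
	neighbourhood of $a$.
\end{citing}

Its motivating case is that of a linear function which vanishes on a tangent
plane of $V$ at $a$.

\subsubsection*{Geodesic distance}

Suppose $V$ is an $m$ dimensional varifold with density at least one, connected
support, and mean curvature locally summable to the power $m$. By
\cite[6.8]{Men16b}, the geodesic distance $\varrho$ on $\spt\|V\|$ is
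continuous, and $\varrho(a,\cdot)$ is a Sobolev function with bounded
derivative. By \cite[6.11]{Men16b}, it need not be H\"older continuous. That
example has nonzero mean curvature and densities which are not integers, so it
leaves the stationary integral case open. Global bounds on $\varrho$, and
further questions on its continuity, are contained in Menne and Scharrer
\cite{MS}. For compact subanalytic sets, property \eqref{item:hoelder} holds,
see Kurdyka and Orro \cite{KO97}.

\subsubsection*{Nonanalytic behaviour}

Stationary integral varifolds with wild singular sets or with infinite topology
were constructed by Simon \cite{Sim23} and by De~Lellis, Hirsch, Lihn, and
Spolaor \cite{DHLS26}. In those constructions, the ambient Riemannian metric is
smooth and is chosen together with the varifold. In the present paper, the
metric is Euclidean.

\subsection*{Results of the present paper}

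\subsubsection*{Harmonic functions, see Section \ref{sec:harmonic}}

The main theorem disproves the conjecture in its motivating case.

\begin{citing}[Theorem~A, see \ref{thm:harmonic}]
	Suppose $m$, $n$, and $N$ are positive integers, $2\le m<n$, and
	$\varepsilon>0$.

	Then there exist $U$ and $V$ as in the graph hypothesis and a
	Lipschitzian function $h:U\to\rel$, harmonic on $V$, such that
	\begin{equation*}
		0<\sup\{|h(x)|:x\in\cball0r\cap\spt\|V\|\}\le\exp(-r^{-N})
		\quad\text{for $0<r<1/4$}.
	\end{equation*}
	If $n\ge m+2$, then $h$ may be taken to be a coordinate function.
\end{citing}

As $N$ is arbitrary, the conjecture is not rescued by assuming decay like
$\exp(-r^{-N})$ for some fixed $N$. Unique continuation also fails for the
varifolds themselves.

\begin{citing}[Theorem~B, see \ref{thm:contact}]
	Suppose $m$, $n$, and $N$ are positive integers, $2\le m\le n-2$, and
	$\varepsilon>0$.

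	Then there exist $U$ and varifolds $V_\alpha$, for $0\le\alpha<\pi$, as
	in the graph hypothesis with the following property. If
	$\alpha\ne\alpha'$, then the supports of $\|V_\alpha\|$ and
	$\|V_{\alpha'}\|$ differ in every neighbourhood of $0$, but
	\begin{equation*}
		\dist(x,\spt\|V_{\alpha'}\|)\le\exp(-|x|^{-N})\quad
		\text{for $x\in\spt\|V_\alpha\|$ with $0<|x|<1/4$}.
	\end{equation*}
\end{citing}

\subsubsection*{Geodesic distance, see Section \ref{sec:geodesic}}

The next theorem concerns hypersurfaces; in particular, it applies to surfaces
in $\rel^3$.

\begin{citing}[Theorem~C, see \ref{thm:geodesic}]
	Suppose $m$ is an integer, $m\ge2$, $n=m+1$, $\varepsilon>0$, and
	$\beta>1$.

	Then there exist $U$ and $V$ as in the graph hypothesis such that the
	geodesic distance $\varrho$ on $X=\spt\|V\|$ has the following two
	properties.
	\begin{enumerate}
		\item There exist $x_i,x_i'\in X$ with $x_i\ne x_i'$, both
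		tending to $0$, such that
		\begin{equation*}
			\varrho(x_i,x_i')\big(\log(1/|x_i-x_i'|)\big)^\beta
			\to\infty\quad\text{as $i\to\infty$}.
		\end{equation*}
		\item For some $a\in X$, the function $\varrho(a,\cdot)$ is not
		H\"older continuous, with any exponent, in any neighbourhood
		of $0$.
	\end{enumerate}
\end{citing}

\begin{citing}[Corollary, see \ref{cor:embedding}]
	For this varifold, some continuous function belonging to
	$\mathbf H^{\mathrm{loc}}_q(V)$ for all $1\le q<\infty$ is not locally
	H\"older continuous, and $\spt\|V\|$ is not subanalytic near $0$.
\end{citing}

\subsubsection*{The construction, see Sections \ref{sec:free} and
\ref{sec:varifolds}}

Consider a plane of multiplicity two, with coordinates $(s,z)$, and a perturbed
helicoid which crosses it along a curve $z=\ell(s)$, where $\ell(s)$ is
comparable to $s^k$ and $k$ is even. Add the mirror image of the helicoid in
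the plane, and then the mirror images of both helicoids under $z\mapsto-z$. The
curves $z=\pm\ell(s)$ bound a cusp $\Omega$. Over $\Omega$, replace the double
plane by the graphs of $u$ and $-u$, where $u$ is a positive solution of the
minimal surface equation which vanishes on the two curves. Such a solution
decays exponentially towards the tip. The forces normal to the plane cancel by
symmetry, so the two graphs may be placed in a new coordinate direction. That
coordinate is the function $h$.

The forces within the plane do not cancel. Their defect is of size $|\Der u|^2$
and has to be balanced by a crease in the helicoids. The crease moves the curve
$z=\ell(s)$, which in turn changes $u$. This is a free boundary problem which
degenerates twice at the origin: the domain of $u$ has a cusp, and the helicoids
become tangent to the plane. The first degeneracy is removed by mapping the cusp
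onto a strip. The second is removed by using the slope of the rulings of the
helicoid as an independent variable and viewing $s$ as the radius in $\rel^3$.
One obtains a uniformly elliptic transmission problem in $\rel^4$ with a flat
interface, and the contraction principle applies.

Three classical ideas are borrowed. The decay of harmonic functions in cusps is
described in Warschawski \cite{War42}. Modes which are odd on a doubled edge and
zero elsewhere are familiar from quantum graphs, see Kuchment \cite{Kuc05}. The
change of variables for the helicoid is a variant of the partial hodograph
transform of Kinderlehrer, Nirenberg, and Spruck \cite{KNS78}.

\subsection*{Possible lines of further study}

Two related statements are not decided here. Firstly,
\cite[Conjecture~1.5]{BDD25} asserts that a stationary integral varifold having
contact of infinite order with a smooth minimal submanifold \emph{of the same
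dimension} is locally contained in it. The examples are consistent with this,
see \ref{remark:consistent}. They do show that it cannot be deduced from a
unique continuation property of the individual coordinate functions. Secondly,
in codimension one, the function in Theorem~A is Lipschitzian but not of
class~$1$. One may also ask whether $(\log1/t)^{-1}$ is always a local modulus
of continuity for the geodesic distance on a stationary integral varifold.

\subsection*{Logical prerequisites}

The proofs of the three theorems use only the maximum principle and Schauder
theory for the Laplacian with Dirichlet or Neumann data on a hyperplane, see
\cite{ADN59} and \cite[Chapters 3, 4, and 6]{GT01}. The corollary additionally
uses \cite[6.8]{Men16b} and the \L{}ojasiewicz inequality
\cite[Theorem~6.4]{BM88}.
\begin{guide}
	Paragraphs in small type explain the role of the statements following
	them. The proofs do not depend on them.
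\end{guide}

\section{Notation}\label{sec:notation}

The varifold associated to the graph of a Lipschitzian function is the
rectifiable varifold with multiplicity one on that graph. Variables written as
subscripts denote partial derivatives, and $\Delta$ is the Laplacian. The
\emph{minimal surface equation} for a real valued function $u$ of $(s,z)$ is
\begin{equation*}
	(1+u_z^2)u_{ss}-2u_su_zu_{sz}+(1+u_s^2)u_{zz}=0.
\end{equation*}
An even integer $k\ge4$ is fixed throughout Sections
\ref{sec:linear}--\ref{sec:varifolds}.

\begin{miniremark}\label{mini:algebra}
	If $K$ is a closed convex subset of a Euclidean space, then $\Hol j(K)$
	is the Banach space of functions whose derivatives up to order $j$ are
	bounded and whose derivatives of order $j$ are uniformly H\"older
	continuous with exponent $1/2$. Multiplication is a bounded bilinear
	operation on $\Hol j(K)$. If $\Phi$ is smooth near a compact convex set
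	$C$, then $v\mapsto\Phi\circ v$ is bounded and Lipschitzian on every
	bounded set of maps of class $\Hol j(K)$ with values in $C$; in fact,
	one uses the chain rule and
	\begin{equation*}
		\textstyle\Phi(v)-\Phi(v')
		=\int_0^1\Der\Phi(\theta v+(1-\theta)v')(v-v')\ud\theta.
	\end{equation*}
\end{miniremark}

\section{Two linear problems}\label{sec:linear}

This section provides solution operators for the linear parts of the two
equations which will be coupled in Section \ref{sec:free}.

\begin{guide}
	The first problem describes the creased helicoid.
\end{guide}

\begin{miniremark}\label{mini:ball}
	Let $B$ be the closed unit ball of $\rel^3\times\rel$, whose points are
	written $(\xi,\eta)$, and let
	\begin{equation*}
		B^\pm=B\cap\{\pm\eta\ge0\},\qquad B^0=B\cap\{\eta=0\}.
	\end{equation*}
	A function on one of these sets is called \emph{invariant} if it
	depends on $\xi$ only through $|\xi|$. An invariant function is also
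	regarded as a function of $(s,\eta)$ by putting $\xi=(s,0,0)$; it is
	then even in $s$. For even $j\ge0$, the polynomial
	\begin{equation*}
		P_j(\xi,\eta)=\sum_{i=0}^{j/2}\frac{(-1)^i\eta^{2i}}{(2i)!}
		\Delta_\xi^i\big(|\xi|^j\big)
	\end{equation*}
	is invariant and harmonic on $\rel^4$, and $P_j(\xi,0)=|\xi|^j$.

	Let $E_j$ be the Banach space of pairs $\psi=(\psi^+,\psi^-)$ of
	invariant functions $\psi^\pm\in\Hol j(B^\pm)$. Let $E_j^0$ be the
	space of invariant members of $\Hol j(B^0)$. Finally, let $\Psi$ be the
	closed subspace of those $\psi\in E_k$ for which $\psi^+=\psi^-$ on
	$B^0$ and the common trace $\psi_0(s)=\psi^\pm(s,0)$ satisfies
	\begin{equation*}
		\psi_0^{(j)}(0)=0\quad\text{for $j=0,\ldots,k$}.
	\end{equation*}
\end{miniremark}

\begin{lemma}\label{lemma:transmission}
	There exists a bounded linear operator
	$\mathcal G:E_{k-2}\times E^0_{k-1}\to\Psi$ such that
	$\psi=\mathcal G(F,J)$ satisfies
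	\begin{equation*}
		\Delta\psi^\pm=F^\pm\ \text{ on $B^\pm\cap\cball0{1/2}$},\qquad
		\psi^+_\eta-\psi^-_\eta=J\ \text{ on $B^0\cap\cball0{1/2}$}.
	\end{equation*}
\end{lemma}
\begin{proof}
	Choose a smooth radial function $\chi$ on $\rel^4$ which equals $1$ on
	$\cball0{1/2}$ and has support in the interior of $B$. Let $v$ be the
	convolution of the fundamental solution of $\Delta$ with the signed
	measure
	\begin{equation*}
		\chi F\,\mathscr L^4+\chi J\,\mathscr H^3\restrict B^0.
	\end{equation*}
	Then $v$ is invariant, and $\sup|v|$ is bounded by a multiple of
	$\sup|F|+\sup|J|$. Split $v$ into its odd and even parts with respect
	to $\eta$. On the upper half space, both parts solve Poisson equations
	with right hand sides of class $\Hol{k-2}$ up to the boundary. The odd
	part has zero boundary values, and the even part has Neumann data
	$\chi J/2$ of class $\Hol{k-1}$. By Schauder theory, both belong to
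	$\Hol k(B^+)$ and their norms are bounded by a multiple of
	$\|F\|+\|J\|$.

	Hence $v$ defines a member of $E_k$ which solves the two equations and
	has a common trace $v_0$. As $v_0$ is even, one may take
	\begin{equation*}
		\mathcal G(F,J)=v-\sum_{j\in\{0,2,\ldots,k\}}
		\frac{v_0^{(j)}(0)}{j!}P_j.\qedhere
	\end{equation*}
\end{proof}

\begin{guide}
	The second problem describes the two sheets over the cusp.
\end{guide}

\begin{miniremark}
	Let $S=\rel\times[-1,1]$, with points $(\tau,t)$. Let $Z_j$ be the
	Banach space of functions $w:S\to\rel$ which are even in $t$ and for
	which $w\cosh\tau$ belongs to $\Hol j(S)$. The norm of $w$ in $Z_j$ is
	the norm of that product.
\end{miniremark}

\begin{lemma}\label{lemma:strip}
	There exists a bounded linear operator $\mathcal K:Z_{k-2}\to Z_k$ such
	that $w=\mathcal KF$ satisfies $\Delta w=F$ on $S$ and $w=0$ for
	$t=\pm1$.
\end{lemma}
\begin{proof}
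	The functions $b_\pm=e^{\pm\tau}\cos(5t/4)$ satisfy
	\begin{equation*}
		b_\pm\ge\cos(5/4)e^{\pm\tau}>0,\qquad\Delta b_\pm=-(9/16)b_\pm
	\end{equation*}
	on $S$, and $|F|\le2\|F\|e^{\pm\tau}$. Solve the Dirichlet problem on
	rectangles exhausting $S$ and compare with multiples of $b_+$ and
	$b_-$. In the limit, one obtains a solution for which $e^{|\tau|}|w|$
	is bounded by a multiple of $\|F\|$. By the maximum principle, it is
	the only solution tending to $0$ at infinity. Hence it is even in $t$
	and depends linearly on $F$. The Schauder estimates on pieces of $S$ of
	fixed length yield the bound in $Z_k$.
\end{proof}

\section{The free boundary problem}\label{sec:free}

The aim of this section is Theorem \ref{thm:solution}, which provides the
curve, the creased helicoid, and the function $u$ simultaneously.

\begin{guide}
	A helicoid is a graph of the form $y=s\tan(\varepsilon z)$. Its
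	perturbations will be parametrised by $s$ and
	$\eta=y/(\varepsilon s)$. The resulting equation is singular at $s=0$,
	but it becomes regular when $s$ is read as $|\xi|$.
\end{guide}

\begin{lemma}\label{lemma:helicoid}
	There exists a polynomial $R$ with the following property.

	Suppose $0<\varepsilon\le1$, $\omega$ is an invariant function of
	class $2$ on $B^+$ or $B^-$, and $\phi=\eta+\varepsilon\omega$
	satisfies $\phi_\eta>0$. Abbreviate
	$R[\omega]=R(\varepsilon,\xi,\eta,\Der\omega,\Der^2\omega)$.

	Then $R[\omega]$ is invariant, and the immersion
	\begin{equation*}
		X(s,\eta)=(s,\phi(s,\eta),\varepsilon s\eta)
	\end{equation*}
	has zero mean curvature wherever $\Delta\omega=\varepsilon R[\omega]$.
\end{lemma}
\begin{proof}
	The coefficients of the first fundamental form of $X$ are
	\begin{equation*}
		g_{11}=1+\phi_s^2+\varepsilon^2\eta^2,\quad
		g_{12}=\phi_s\phi_\eta+\varepsilon^2s\eta,\quad
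		g_{22}=\phi_\eta^2+\varepsilon^2s^2.
	\end{equation*}
	The inner products of $X_{ss}$, $X_{s\eta}$, and $X_{\eta\eta}$ with
	$X_s\times X_\eta=(\varepsilon(s\phi_s-\eta\phi_\eta),-\varepsilon s,
	\phi_\eta)$ equal
	\begin{equation*}
		-\varepsilon s\phi_{ss},\qquad
		-\varepsilon s\phi_{s\eta}+\varepsilon\phi_\eta,\qquad
		-\varepsilon s\phi_{\eta\eta}.
	\end{equation*}
	Therefore the mean curvature is a continuous multiple of $s\,M$, where
	\begin{equation*}
		M=g_{22}\phi_{ss}-2g_{12}\phi_{s\eta}+g_{11}\phi_{\eta\eta}
		+2\phi_\eta^2\phi_s/s+2\varepsilon^2\eta\phi_\eta.
	\end{equation*}
	Since $\Delta_\xi\phi=\phi_{ss}+2\phi_s/s$ for invariant functions on
	$\rel^3\times\rel$, there holds
	\begin{align*}
		M={}&\phi_\eta^2\Delta_\xi\phi
		+\varepsilon^2\Der_\xi^2\phi(\xi,\xi)
		-2(\phi_\eta\nabla_\xi\phi+\varepsilon^2\eta\xi)\bullet
		\nabla_\xi\phi_\eta\\
		&+(1+|\nabla_\xi\phi|^2+\varepsilon^2\eta^2)\phi_{\eta\eta}
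		+2\varepsilon^2\eta\phi_\eta.
	\end{align*}
	This expression is invariant. Inserting $\phi=\eta+\varepsilon\omega$,
	it takes the form $\varepsilon(\Delta\omega-\varepsilon R[\omega])$
	with a polynomial $R$.
\end{proof}

\begin{guide}
	Next, the unknowns are introduced and the cusp is mapped onto a half
	strip.
\end{guide}

\begin{miniremark}\label{mini:setup}
	Suppose $0<\rho\le1$, $0<\varepsilon\le1/(2k)$, and $0<\delta\le1$. Let
	\begin{equation*}
		\mathcal M=\{(\psi,w)\in\Psi\times Z_k:\|\psi\|\le\rho,\
		\|w\|\le\delta,\ \text{$w=0$ for $t=\pm1$}\}.
	\end{equation*}
	This is a complete metric space with respect to the sum of the two
	norms. In this section, $\Gamma$ denotes constants depending only on
	$k$, and $\Lambda$ denotes constants depending only on $k$ and
	$\varepsilon$. Their values may change from line to line. For
	$(\psi,w)\in\mathcal M$, define
	\begin{equation*}
		\omega=P_k+\psi,\qquad\omega_0(s)=s^k+\psi_0(s),\qquad
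		\ell=\varepsilon\omega_0.
	\end{equation*}
	The variables $0<s\le1$ and $0\le\tau<\infty$ will be related by
	\begin{equation*}
		\tau=\frac{s^{1-k}-1}{(k-1)\varepsilon},\qquad\text{so that}\qquad
		\frac{\mathrm ds}{\mathrm d\tau}=-\varepsilon s^k.
	\end{equation*}
	Each derivative of $s$ with respect to $\tau$ is bounded uniformly in
	$\varepsilon$. Let
	\begin{equation*}
		\lambda_j=s^{j-k}\omega_0^{(j)}(s)\quad\text{for $j=0,\ldots,k$}.
	\end{equation*}
	\emph{As a function of $\tau$, the difference $\lambda_j-k!/(k-j)!$
	belongs to $\Hol{k-j}([0,\infty))$, depends linearly on $\psi$, and
	has norm at most $\Gamma\|\psi\|$.} In fact, this difference equals
	$\psi_0^{(k)}(s)$ if $j=k$, and it equals
	\begin{equation*}
		\int_0^1\frac{(1-\theta)^{k-j-1}}{(k-j-1)!}\,
		\psi_0^{(k)}(\theta s)\ud\theta
	\end{equation*}
	if $j<k$, by Taylor's formula. This gives the bound in $\Hol0$. The
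	remaining bounds follow inductively from
	\begin{equation*}
		\partial_\tau\lambda_j=-\varepsilon s^{k-1}
		\big(\lambda_{j+1}-(k-j)\lambda_j\big)\quad\text{for $j<k$}.
	\end{equation*}

	From now on, $\rho$ and $\varepsilon$ are assumed to be so small, in
	terms of $k$, that
	\begin{equation}\label{eq:small}
		1/2\le\lambda_0\le2,\qquad\lambda_1\ge1,\qquad
		\varepsilon|\omega^\pm|+\varepsilon|\Der\omega^\pm|\le1/12
	\end{equation}
	for all members of $\mathcal M$. Finally, define
	\begin{equation}\label{eq:u}
		u(s,z)=w\big(\tau,z/\ell(s)\big)\quad
		\text{for $0<s\le1$ and $|z|\le\ell(s)$}.
	\end{equation}
\end{miniremark}

\begin{lemma}\label{lemma:cusp}
	Let $S^+=S\cap\{\tau\ge0\}$. To each $(\psi,w)\in\mathcal M$
	corresponds an elliptic operator
	\begin{equation*}
		L=\Delta+\sum_{1\le|\alpha|\le2}a_\alpha\partial^\alpha
	\end{equation*}
	on $S^+$ with the following three properties.
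	\begin{enumerate}
		\item The function $u$ solves the minimal surface equation
		exactly where $Lw=0$.
		\item The function $Lw$ is even in $t$.
		\item The norm of $a_\alpha$ in $\Hol{k-2}(S^+)$ is at most
		$\Gamma(\varepsilon+\rho)+\Lambda\delta$, and
		$(\psi,w)\mapsto a_\alpha$ has Lipschitz constant at most
		$\Lambda$ as a map into that space.
	\end{enumerate}
\end{lemma}
\begin{proof}
	In the coordinates $\tau$ and $t=z/\ell(s)$, the operators
	$D_1=\varepsilon s^k\partial_s$ and $D_2=\varepsilon s^k\partial_z$
	read
	\begin{equation*}
		D_1=-\partial_\tau-t\mu\partial_t,\qquad
		D_2=\lambda_0^{-1}\partial_t,\qquad\text{where }
		\mu=\varepsilon s^{k-1}\lambda_1/\lambda_0.
	\end{equation*}
	Let $q_i=(\varepsilon s^k)^{-1}D_iw$, so that $(q_1,q_2)=(u_s,u_z)$.
	Multiplying the minimal surface equation by $(\varepsilon s^k)^2$, one
	obtains $Lw=0$ with
	\begin{equation*}
		L=(1+q_2^2)\big(D_1^2-k\varepsilon s^{k-1}D_1\big)
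		-2q_1q_2D_2D_1+(1+q_1^2)D_2^2.
	\end{equation*}
	This operator is elliptic. Moreover, $Lw$ is even in $t$ because $D_1$
	preserves parity and $D_2$ reverses it.

	The part of $L-\Delta$ not containing $q_1$ or $q_2$ equals
	\begin{equation*}
		2t\mu\,\partial_\tau\partial_t
		+(t^2\mu^2+\lambda_0^{-2}-1)\partial_t^2
		+t(\mu_\tau+\mu^2)\partial_t
		+k\varepsilon s^{k-1}(\partial_\tau+t\mu\partial_t).
	\end{equation*}
	By \ref{mini:algebra} and \ref{mini:setup}, the norm of $\mu$ in
	$\Hol{k-1}$ is at most $\Gamma\varepsilon$, and that of
	$\lambda_0^{-2}-1$ is at most $\Gamma\rho$. Hence the displayed
	coefficients have norm at most $\Gamma(\varepsilon+\rho)$ in
	$\Hol{k-2}(S^+)$. Every other coefficient contains a factor $q_iq_j$.
	The function $(\varepsilon s^k)^{-1}$ and its derivatives grow at most
	polynomially in $\tau$, whereas $w\in Z_k$ decays exponentially. Thus
	the norm of $q_i$ in $\Hol{k-1}(S^+)$ is at most $\Lambda\delta$. The
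	Lipschitz estimate follows from the same formulae and
	\ref{mini:algebra}, as $\lambda_j$ is affine in $\psi$ and $q_i$ is
	linear in $w$.
\end{proof}

\begin{guide}
	The balance of forces along the curve prescribes the jump of
	$\omega_\eta$. Solving for that jump requires a division by $s^2$,
	which the exponential decay of $w$ permits.
\end{guide}

\begin{lemma}\label{lemma:jump}
	There exists a map $J:\mathcal M\to E^0_{k-1}$ with
	\begin{equation*}
		\|J(\psi,w)\|\le\Lambda\delta^2,\qquad\Lip J\le\Lambda\delta
	\end{equation*}
	and the following property.

	Suppose $(\psi,w)\in\mathcal M$, $0<s\le1$, and
	$\psi^+_\eta-\psi^-_\eta=J(\psi,w)$ at $(s,0)$. Let
	\begin{equation*}
		p^\pm=1+\varepsilon\omega^\pm_\eta(s,0),\quad
		\gamma=1+\ell'(s)^2,\quad
		c(p)=p\,(p^2+\varepsilon^2s^2\gamma)^{-1/2}.
	\end{equation*}

	Then there holds
	\begin{equation*}
		c(p^+)+1=c(p^-)+\big(1+|\Der u(s,\ell(s))|^2\big)^{-1/2}.
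	\end{equation*}
\end{lemma}
\begin{proof}
	Define an invariant function $b$ on $B^0$ by $b(0)=0$ and, for
	$s=|\xi|>0$,
	\begin{equation*}
		b=\frac{u_z(s,\ell(s))}{s}
		=\frac{w_t(\tau,1)}{\varepsilon s^{k+1}\lambda_0}.
	\end{equation*}
	As a function of $\tau$, the product $e^\tau w_t(\tau,1)/\lambda_0$
	has norm at most $\Gamma\delta$ in $\Hol{k-1}$, and it depends on
	$(\psi,w)$ in a Lipschitzian way. The derivatives of $\tau$ and of
	$s^{-k-1}$ with respect to $\xi$ are bounded by negative powers of $s$.
	On the annulus $2^{-i-1}\le|\xi|\le2^{-i}$, these powers are absorbed
	by $e^{-\tau}$, with a bound which decays faster than any power of
	$2^{-i}$. Therefore $b\in E^0_{k-1}$, $\|b\|\le\Lambda\delta$, and
	$(\psi,w)\mapsto b$ has Lipschitz constant at most $\Lambda$.

	On $B^0$, one has $\gamma=1+\varepsilon^2|\nabla_\xi\omega|^2$, and
	$|p^\pm-1|\le1/12$ by \eqref{eq:small}. Hence
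	\begin{align*}
		I_1&=\frac12\int_0^1
		\big(1+\theta|\xi|^2b^2\gamma\big)^{-3/2}\ud\theta,\\
		I_2&=\int_0^1\big((\theta p^++(1-\theta)p^-)^2
		+\varepsilon^2|\xi|^2\gamma\big)^{-3/2}\ud\theta
	\end{align*}
	are smooth positive functions of $\xi$, $b$, and $\Der\omega^\pm$.
	Define
	\begin{equation*}
		J(\psi,w)=-\varepsilon^{-3}b^2I_1/I_2.
	\end{equation*}
	The two estimates follow from \ref{mini:algebra}.

	Since $u$ vanishes on the curve $z=\ell(s)$, there holds
	$|\Der u|^2=s^2b^2\gamma$ on that curve. Noting
	$c'(p)=\varepsilon^2s^2\gamma(p^2+\varepsilon^2s^2\gamma)^{-3/2}$, one
	obtains
	\begin{equation*}
		1-(1+|\Der u|^2)^{-1/2}=s^2b^2\gamma I_1,\qquad
		c(p^-)-c(p^+)=(p^--p^+)\varepsilon^2s^2\gamma I_2.
	\end{equation*}
	The right hand sides agree because
	$p^+-p^-=\varepsilon(\psi^+_\eta-\psi^-_\eta)=\varepsilon J(\psi,w)$.
\end{proof}

\begin{guide}
	The coupled problem is now solved by contraction. A source term placed
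	far from the tip of the cusp makes the solution nontrivial.
\end{guide}

\begin{theorem}\label{thm:solution}
	Suppose $\varepsilon_0>0$ and $Q=\{(s,z):|s|<1/4,\ |z|<1/4\}$.

	Then there exist $0<\varepsilon\le\varepsilon_0$, an even function
	$\ell:[-1,1]\to\rel$ of class $k$, and continuous functions
	$f,u:Q\to\rel$ such that, with
	\begin{equation*}
		C=Q\cap\{z=\ell(s)\},\qquad\Omega=Q\cap\{|z|<\ell(s)\},
	\end{equation*}
	the following four statements hold.
	\begin{enumerate}
		\item \label{item:ell} There holds
		$\varepsilon s^k/2\le\ell(s)\le2\varepsilon s^k$, and
		$0<\ell'(s)\le1$ if $s>0$.
		\item \label{item:f} The restrictions $f^\pm$ of $f$ to
		$Q\cap\{\pm(z-\ell(s))\ge0\}$ are of class $2$ and solve the
		minimal surface equation. Moreover, $f=0$ on $C$ and
		\begin{equation*}
			|f(s,z)|\ge\varepsilon|s|\,|z-\ell(s)|/2,\qquad
			|\Der f^\pm(s,z)|\le3\varepsilon|(s,z)|.
		\end{equation*}
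		\item \label{item:u} The function $u$ is even in $s$ and in $z$,
		positive on $\Omega$, and zero on $Q\without\Omega$. Its
		restriction to $Q\cap\Clos\Omega\without\{0\}$ is of class $3$,
		solves the minimal surface equation, and satisfies
		\begin{equation*}
			\|\Der^ju(s,z)\|\le(\varepsilon/4)\exp(-|s|^{1-k})\quad
			\text{for $j=0,1,2,3$}.
		\end{equation*}
		\item \label{item:balance} On $C\without\{0\}$, with $\Der u$
		taken from within $\Omega$, there holds
		\begin{equation*}
			(1+|\Der f^+|^2)^{-1/2}+1
			=(1+|\Der f^-|^2)^{-1/2}+(1+|\Der u|^2)^{-1/2}.
		\end{equation*}
	\end{enumerate}
\end{theorem}
\begin{proof}
	Choose a smooth function $\vartheta$ of $\tau$ with
	$0\le\vartheta\le1$, $\vartheta=0$ for $\tau\le1/2$, and $\vartheta=1$
	for $\tau\ge1$. Choose a smooth nonnegative function $\sigma$ of $\tau$
	with compact support in $\{\tau<0\}$ and $\|\mathcal K\sigma\|=1/2$.
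	Define $T=(T_1,T_2):\mathcal M\to\Psi\times Z_k$ by
	\begin{align*}
		T_1(\psi,w)&=\mathcal G\big(\varepsilon R[P_k+\psi],
		J(\psi,w)\big),\\
		T_2(\psi,w)&=-\mathcal K\big(\vartheta\,(L-\Delta)w
		+\delta\sigma\big).
	\end{align*}
	By \ref{mini:algebra}, the map $\psi\mapsto R[P_k+\psi]\in E_{k-2}$ is
	bounded by $\Gamma$ and has Lipschitz constant at most $\Gamma$ on
	$\{\|\psi\|\le1\}$. Therefore \ref{lemma:transmission},
	\ref{lemma:strip}, \ref{lemma:cusp}, and \ref{lemma:jump} yield
	\begin{gather*}
		\|T_1(\psi,w)\|\le\Gamma\varepsilon+\Lambda\delta^2,\qquad
		\|T_2(\psi,w)\|\le\delta/2
		+\big(\Gamma(\varepsilon+\rho)+\Lambda\delta\big)\delta,\\
		\Lip T\le\Gamma(\varepsilon+\rho)+\Lambda\delta.
	\end{gather*}
	In the last inequality, the variation of the coefficients $a_\alpha$ is
	multiplied by $\|w\|\le\delta$. Subject to \ref{mini:setup}, choose
	firstly $\rho$ with $\Gamma\rho\le1/8$, secondly
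	$\varepsilon\le\varepsilon_0$ with
	$\Gamma\varepsilon\le\inf\{\rho/2,1/8\}$, and thirdly any $\delta$ with
	$\Lambda\delta\le\inf\{\rho/2,1/4\}$. Then $T$ maps $\mathcal M$ into
	itself and $\Lip T\le1/2$. Let $(\psi,w)$ be its fixed point.

	Statement \eqref{item:ell} follows from \eqref{eq:small}.

	To prove \eqref{item:u}, notice that
	\begin{equation*}
		\big((1-\vartheta)\Delta+\vartheta L\big)w=-\delta\sigma\le0
		\quad\text{on $S$}.
	\end{equation*}
	The operator is elliptic and has no term of order zero. The function
	$w$ vanishes for $t=\pm1$ and tends to $0$ at infinity. As
	$\sigma\ne0$, the strong maximum principle implies $w>0$ for $|t|<1$.
	Define $u$ by \eqref{eq:u} for $s>0$, extend it evenly in $s$, and let
	$u=0$ on $Q\without\Omega$. Since $(k-1)\varepsilon\le1/2$, there holds
	\begin{equation*}
		\tau\ge2(s^{1-k}-1)>1\quad\text{for $0<s<1/4$}.
	\end{equation*}
	Hence $Lw=0$ at the corresponding points, and $u$ solves the minimal
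	surface equation by \ref{lemma:cusp}. The chain rule gives
	\begin{equation*}
		\|\Der^ju\|\le\Lambda\delta|s|^{-3k}e^{-\tau}
		\le\Lambda\delta\exp(-|s|^{1-k})\quad\text{for $j\le3$}.
	\end{equation*}
	Thus \eqref{item:u} holds if $\delta$ was chosen sufficiently small.

	To prove \eqref{item:f}, let $\phi=\eta+\varepsilon\omega$ on the
	rectangle $|s|<1/4$, $|\eta|\le1/3$, which lies in $\cball0{1/2}$. This
	function is continuous, and \eqref{eq:small} implies
	\begin{equation*}
		|\phi-\eta|\le1/12,\qquad|\phi_s|\le1/12,\qquad
		|\phi_\eta-1|\le1/12,\qquad\phi(s,0)=\ell(s).
	\end{equation*}
	Hence the equation $\phi(s,\eta)=z$ defines a function $\eta(s,z)$ on
	$Q$. It is of class $k$ up to $C$ on either side of $C$, vanishes on
	$C$, and satisfies $\Lip\eta\le3/2$ and
	$|\eta(s,z)|\ge|z-\ell(s)|/2$. Define
	\begin{equation*}
		f(s,z)=\varepsilon s\,\eta(s,z).
	\end{equation*}
	The two estimates in \eqref{item:f} follow. As $P_k$ is harmonic, the
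	equation $T_1(\psi,w)=\psi$ gives
	$\Delta\omega^\pm=\varepsilon R[\omega^\pm]$ on
	$B^\pm\cap\cball0{1/2}$. The graphs of $f^\pm$ are parametrised by the
	immersions of \ref{lemma:helicoid}, so they are minimal.

	Finally, on $C$ one has $\Der f^\pm=\varepsilon s\,(-\ell',1)/p^\pm$ in
	the notation of \ref{lemma:jump}. This means
	$(1+|\Der f^\pm|^2)^{-1/2}=c(p^\pm)$. The equation $T_1(\psi,w)=\psi$
	also gives $\psi^+_\eta-\psi^-_\eta=J(\psi,w)$ for $|s|<1/4$. Hence
	\eqref{item:balance} follows from \ref{lemma:jump} for $s>0$, and from
	symmetry for $s<0$.
\end{proof}

\section{The varifolds}\label{sec:varifolds}

In this section, the functions of \ref{thm:solution} are assembled into
stationary varifolds.

\begin{miniremark}\label{mini:varifold}
	Suppose $2\le m<n$, and $\varepsilon$, $\ell$, $f$, $u$, $Q$, $C$, and
	$\Omega$ are as in \ref{thm:solution}. Points of
	$\rel^n=\rel^2\times\rel^{m-2}\times\rel^{n-m}$ are written
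	$(s,z,\zeta,y)$. Let
	\begin{equation*}
		G=Q\times\rel^{m-2},\qquad U=G\times\rel^{n-m},
	\end{equation*}
	and fix a unit vector $v\in\rel^{n-m}$. For each unit vector
	$e\in\rel^{n-m}$, let $V(e)$ be the sum of the varifolds associated to
	the graphs over $G$ of the six functions
	\begin{equation*}
		\pm f(s,z)\,v,\qquad\pm f(s,-z)\,v,\qquad\pm u(s,z)\,e.
	\end{equation*}
	Notice that
	\begin{equation}\label{eq:separation}
		|f(s,z)|\ge2u(s,z)\quad\text{and}\quad|f(s,-z)|\ge2u(s,z)
		\qquad\text{for $(s,z)\in Q$}.
	\end{equation}
	In fact, $\exp(-|s|^{1-k})\le|s|$, so on $\Omega$ one infers from
	\ref{thm:solution}\,\eqref{item:f}\,\eqref{item:u} that
	\begin{equation*}
		2u(s,z)\le(\varepsilon/2)|s|\,(\ell(s)-|z|)\le|f(s,\pm z)|.
	\end{equation*}
\end{miniremark}

\begin{theorem}\label{thm:stationary}
	For every unit vector $e$, the varifold $V(e)$ is stationary. It
	satisfies the graph hypothesis with $\varepsilon$ replaced by
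	$3\varepsilon$.
\end{theorem}
\begin{proof}
	The bounds in the graph hypothesis follow from
	\ref{thm:solution}\,\eqref{item:f}\,\eqref{item:u}. Products with
	$\rel^{m-2}$ preserve stationarity, so assume $m=2$. Let $C'$ be the
	image of $C$ under $z\mapsto-z$. Then $C\cap C'=\{0\}$.

	Suppose $\theta\in\mathscr D(U,\rel^n)$ vanishes near $0$. The six
	graphs consist of minimal pieces which are of class $2$ up to their
	boundaries away from $0$. These boundaries lie in
	$(C\cup C')\times\{0\}$. By the divergence theorem,
	$\delta V(e)(\theta)$ is the integral over these curves of the inner
	product of $\theta$ with minus the sum of the inward unit conormals.

	Consider a point of $C\without\{0\}$, and let $\nu\in\rel^2$ be the
	unit normal of $C$ pointing out of $\Omega$. The graphs of
	$\pm f(s,-z)v$ are of class $2$ across that point and do not
	contribute. Each of the remaining eight pieces is the graph of a
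	function $g$ which is defined on one side of $C$ and vanishes on $C$.
	Its inward unit conormal equals
	\begin{equation*}
		(1+\|\Der g\|^2)^{-1/2}\big(\nu',\Der g(\nu')\big),
	\end{equation*}
	where $\nu'\in\{\nu,-\nu\}$ points to that side. On the side of $\nu$,
	the functions $g$ are $\pm f^+v$ and twice the zero function. On the
	other side, they are $\pm f^-v$ and $\pm ue$. The components in
	$\rel^{n-2}$ cancel in pairs. The components in $\rel^2$ add up to
	\begin{equation*}
		2\Big((1+|\Der f^+|^2)^{-1/2}+1-(1+|\Der f^-|^2)^{-1/2}
		-(1+|\Der u|^2)^{-1/2}\Big)\nu,
	\end{equation*}
	which is zero by \ref{thm:solution}\,\eqref{item:balance}. The same
	holds on $C'\without\{0\}$, since $V(e)$ is invariant under
	$z\mapsto-z$. Thus $\delta V(e)(\theta)=0$.

	To treat an arbitrary $\theta$, multiply it by a function which
	vanishes on $\cball0r$, equals $1$ outside $\cball0{2r}$, and has
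	derivative bounded by $2/r$. As $\|V(e)\|\,\cball0{2r}=O(r^2)$, the
	resulting error tends to $0$ with $r$.
\end{proof}

\section{Harmonic functions}\label{sec:harmonic}

Theorems A and B are now read off from the construction.

\begin{theorem}\label{thm:harmonic}
	Suppose $m$, $n$, and $N$ are positive integers, $2\le m<n$, and
	$\varepsilon_1>0$.

	Then there exist $U$ and $V$ as in the graph hypothesis, with
	$\varepsilon$ replaced by $\varepsilon_1$, and a Lipschitzian function
	$h:U\to\rel$, harmonic on $V$, such that
	\begin{equation*}
		0<\sup\{|h(x)|:x\in\cball0r\cap\spt\|V\|\}\le\exp(-r^{-N})
		\quad\text{for $0<r<1/4$}.
	\end{equation*}
	If $n\ge m+2$, then $h$ may be taken to be a coordinate function.
\end{theorem}
\begin{proof}
	Choose an even $k\ge4$ with $k-1\ge N$, and apply \ref{thm:solution}
	with $\varepsilon_0=\inf\{\varepsilon_1/3,1\}$.

	If $n\ge m+2$, let $v$ and $e$ be distinct coordinate vectors,
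	$V=V(e)$, and $h=y\bullet e$. Testing the first variation with
	$\theta e$ for $\theta\in\mathscr D(U,\rel)$ shows that $h$ is
	harmonic on $V$.

	If $n=m+1$, let $e=v=1$, $V=V(e)$, and
	\begin{equation*}
		h=(\sign y)\inf\big\{|y|,\sup\{2u(s,z)-|y|,0\}\big\}.
	\end{equation*}
	This function is Lipschitzian. It equals $y$ on the graphs of $\pm u$,
	and it vanishes on the other four graphs by \eqref{eq:separation}. On
	the minimal graphs of $\pm u|\Omega$, the function $y$ is harmonic. Its
	conormal derivatives on their common boundary are opposite. Hence the
	divergence theorem, with the same cutoff at $0$ as in
	\ref{thm:stationary} and Fubini's theorem if $m>2$, shows that $h$ is
	harmonic on $V$.

	In both cases, $|h|=u(s,z)$ on the graphs of $\pm ue$, and $h=0$ on the
	other four graphs. As $u>0$ on $\Omega$ and $0\in\Clos\Omega$, the
	supremum is positive. The upper bound follows from
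	\ref{thm:solution}\,\eqref{item:u}, since $|s|\le r$ on $\cball0r$.
\end{proof}

\begin{theorem}\label{thm:contact}
	Suppose $m$, $n$, and $N$ are positive integers, $2\le m\le n-2$, and
	$\varepsilon_1>0$.

	Then there exist $U$ and varifolds $V_\alpha$, for $0\le\alpha<\pi$, as
	in the graph hypothesis, with $\varepsilon$ replaced by
	$\varepsilon_1$, such that the following holds for $\alpha\ne\alpha'$.
	The supports of $\|V_\alpha\|$ and $\|V_{\alpha'}\|$ differ in every
	neighbourhood of $0$, and
	\begin{equation*}
		\dist(x,\spt\|V_{\alpha'}\|)\le\exp(-|x|^{-N})\quad
		\text{for $x\in\spt\|V_\alpha\|$ with $0<|x|<1/4$}.
	\end{equation*}
\end{theorem}
\begin{proof}
	With $k$, $\varepsilon_0$, $v$, and $e$ as in the first case of the
	preceding proof, let
	\begin{equation*}
		e_\alpha=(\cos\alpha)v+(\sin\alpha)e,\qquad
		V_\alpha=V(e_\alpha).
	\end{equation*}
	Four of the six graphs do not depend on $\alpha$. Corresponding points
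	of the other two have distance at most $2u(s,z)\le\exp(-|s|^{1-k})$.
	This gives the estimate. For $0<s<1/4$, the point
	$(s,0,0,u(s,0)e_\alpha)$ belongs to $\spt\|V_\alpha\|$. It does not
	belong to $\spt\|V_{\alpha'}\|$, by \eqref{eq:separation} and because
	$e_\alpha\ne\pm e_{\alpha'}$.
\end{proof}

\begin{remark}\label{remark:consistent}
	By \ref{thm:solution}\,\eqref{item:f}, the graphs of $fv$ and $-fv$
	separate quadratically at $0$. Thus $V(e)$ does not have contact of
	infinite order at $0$ with any smooth $m$ dimensional submanifold. If
	$n=m+2$ and $e\bullet v=0$, it does have such contact with a
	hyperplane in which it is not locally contained.
\end{remark}

\section{Geodesic distance}\label{sec:geodesic}

The geodesic distance between two points of a set $X\subset\rel^n$ is the
infimum of the lengths of the continuous paths in $X$ which join them.

\begin{guide}
	The two sheets over the cusp are exponentially close to each other,
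	but a path from one to the other has to reach the boundary of the
	cusp. To compare the distances of the two sheets to a \emph{fixed}
	point, a calibrating function is used.
\end{guide}

\begin{theorem}\label{thm:geodesic}
	Suppose $m$ is an integer, $m\ge2$, $n=m+1$, $\varepsilon_1>0$, and
	$\beta>1$.

	Then there exist $U$ and $V$ as in the graph hypothesis, with
	$\varepsilon$ replaced by $\varepsilon_1$, such that the geodesic
	distance $\varrho$ on $X=\spt\|V\|$ has the following two properties.
	\begin{enumerate}
		\item \label{item:log} There exist $x_i,x_i'\in X$ with
		$x_i\ne x_i'$, both tending to $0$, such that
		\begin{equation*}
			\varrho(x_i,x_i')\big(\log(1/|x_i-x_i'|)\big)^\beta
			\to\infty\quad\text{as $i\to\infty$}.
		\end{equation*}
		\item \label{item:point} For some $a\in X$, the function
		$\varrho(a,\cdot)$ is not H\"older continuous, with any
		exponent, in any neighbourhood of $0$.
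	\end{enumerate}
\end{theorem}
\begin{proof}
	Choose an even $k\ge4$ with $\beta(k-1)>k$, apply \ref{thm:solution}
	with $\varepsilon_0=\inf\{\varepsilon_1/3,1\}$, and let $V=V(1)$. The
	projection forgetting $\zeta$ does not increase the length of paths, so
	one may assume $m=2$. Define
	\begin{equation*}
		F^\pm=\{(s,z,\pm u(s,z)):(s,z)\in\Omega,\ s>0\},\qquad
		x^\pm(s)=(s,0,\pm u(s,0)).
	\end{equation*}
	By \eqref{eq:separation}, the sets $F^+$ and $F^-$ are disjoint and
	relatively open in $X$. Their boundary relative to $X$ lies over
	$\{|z|=\ell(s)\}$. Moreover,
	\begin{equation}\label{eq:gap}
		0<|x^+(s)-x^-(s)|\le\exp(-s^{1-k})\quad\text{for $0<s<1/4$}.
	\end{equation}

	A path in $X$ from $x^+(s)$ to $x^-(s)$ has to leave $F^+$. As
	$\Lip\ell\le1$, the distance of $(s,0)$ to $\{|z|=\ell\}$ is at least
	$\ell(s)/2$. Therefore
	\begin{equation*}
		\varrho(x^+(s),x^-(s))\ge\ell(s)\ge\varepsilon s^k/2.
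	\end{equation*}
	Together with \eqref{eq:gap} and the choice of $k$, this proves
	\eqref{item:log}.

	To prove \eqref{item:point}, let $0<s_0<1/8$ be small, $a=x^+(s_0)$,
	and
	\begin{equation*}
		\textstyle\kappa(s)=(1+u_s(s,0)^2)^{1/2},\qquad
		A(s)=\int_s^{s_0}\kappa(\sigma)\ud\sigma.
	\end{equation*}
	For $0<s<s_0$, the curve $x^+$ shows that $\varrho(a,x^+(s))\le A(s)$.
	Define a continuous function $\Phi$ on $X\cap\{0\le s\le2s_0\}$ by
	\begin{equation*}
		\Phi=A(s)+sz^2\ \text{ on $F^+$},\qquad
		\Phi=A(s)+s\ell(s)^2\ \text{ elsewhere}.
	\end{equation*}
	Two estimates for $\Phi$ are needed.

	Firstly, the derivative of $s\ell(s)^2$ is at least
	$\varepsilon^2s^{2k}/4$ and tends to $0$ with $s$, whereas $\kappa-1$
	is exponentially small. Hence, if $s_0$ is small, the derivative of
	$A(s)+s\ell(s)^2$ lies between $-1$ and $0$ for $0<s\le2s_0$.

	Secondly, regarding $\Phi|F^+$ as a function of $(s,z)$, the squared
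	length of its gradient on the surface $F^+$ equals
	\begin{equation}\label{eq:gradient}
		\frac{(1+u_z^2)\Phi_s^2-2u_su_z\Phi_s\Phi_z+(1+u_s^2)\Phi_z^2}
		{1+u_s^2+u_z^2},
	\end{equation}
	where $\Phi_s=z^2-\kappa$ and $\Phi_z=2sz$. Since $u$ is even in $z$,
	\ref{thm:solution}\,\eqref{item:u} gives
	\begin{equation*}
		u_z(s,z)=o(1)z,\qquad u_s(s,z)=u_s(s,0)+o(1)z^2
	\end{equation*}
	as $s\to0+$, uniformly for $|z|<\ell(s)$. Thus the numerator in
	\eqref{eq:gradient} equals $\kappa^2-2\kappa z^2+o(1)z^2$ and the
	denominator equals $\kappa^2+o(1)z^2$. Hence \eqref{eq:gradient} is at
	most $1$ for $0<s\le2s_0$ if $s_0$ is small.

	Notice that $\Phi<0$ for $s=2s_0$ and $\Phi=A(0)$ for $s=0$. Extend
	$\sup\{\Phi,0\}$ to a continuous function $\Phi^\ast$ on $X$, with
	value $0$ for $s\ge2s_0$ and value $A(0)$ for $s\le0$. Along paths in
	$F^+$, the change of $\Phi^\ast$ is at most the length, by the second
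	estimate. On $X\without F^+$, it is a function of $s$ with Lipschitz
	constant at most $1$, by the first estimate. Split any path from $a$ to
	$x^-(s)$ at the first time at which it leaves $F^+$. Noting
	$\Phi^\ast(a)=0$, one obtains
	\begin{equation*}
		\varrho(a,x^-(s))\ge\Phi^\ast(x^-(s))=A(s)+s\ell(s)^2
		\quad\text{for $0<s<s_0$}.
	\end{equation*}
	Consequently,
	\begin{equation*}
		\varrho(a,x^-(s))-\varrho(a,x^+(s))\ge\varepsilon^2s^{2k+1}/4
		\quad\text{for $0<s<s_0$},
	\end{equation*}
	and \eqref{item:point} follows from \eqref{eq:gap}.
\end{proof}

\begin{corollary}\label{cor:embedding}
	Suppose $V$ is the varifold constructed in \ref{thm:geodesic}.

	Then some continuous function on $\spt\|V\|$ belongs to
	$\mathbf H^{\mathrm{loc}}_q(V)$ for all $1\le q<\infty$ and is not
	locally H\"older continuous. Moreover, $\spt\|V\|$ is not subanalytic
	in any neighbourhood of $0$.
\end{corollary}
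\begin{proof}
	The varifold is stationary and integral and has connected support. By
	\cite[6.8]{Men16b}, the function $\varrho(a,\cdot)$ is therefore
	continuous and belongs to $\mathbf H^{\mathrm{loc}}_q(V)$ for
	$1\le q<\infty$. So the first assertion follows from
	\ref{thm:geodesic}\,\eqref{item:point}.

	By \eqref{eq:separation}, $u(s,0)$ is the least positive number $y$
	with $(s,0,0,y)\in\spt\|V\|$, for $0<s<1/4$. If the support were
	subanalytic near $0$, then so would be $u(\cdot,0)$. The
	\L{}ojasiewicz inequality \cite[Theorem~6.4]{BM88} would bound $u(s,0)$
	from below by a positive multiple of a power of $s$, in contradiction
	to \eqref{eq:gap}.
\end{proof}

\begin{thebibliography}{DHLS26}

\bibitem[ADN59]{ADN59} S.~Agmon, A.~Douglis, and L.~Nirenberg.
Estimates near the boundary for solutions of elliptic partial differential
equations satisfying general boundary conditions.~I.
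\emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem[All72]{All72} W.~K. Allard.
On the first variation of a varifold.
\emph{Ann. of Math. (2)} 95 (1972), 417--491.

\bibitem[Aro57]{Aro57} N.~Aronszajn.
A unique continuation theorem for solutions of elliptic partial differential
equations or inequalities of second order.
\emph{J. Math. Pures Appl. (9)} 36 (1957), 235--249.

\bibitem[BDD25]{BDD25} C.~Brena, S.~Decio, and C.~De~Lellis.
Remarks and conjectures on stationary varifolds.
\emph{Rend. Lincei Mat. Appl.} 36 (2025), 409--443.
Statements are numbered as in arXiv:2503.00651.

\bibitem[BDF25]{BDF25} C.~Brena, C.~De~Lellis, and F.~Franceschini.
$C^\infty$ rectifiability of stationary varifolds.
arXiv:2503.00649, 2025.

\bibitem[BM88]{BM88} E.~Bierstone and P.~D. Milman.
Semianalytic and subanalytic sets.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 67 (1988), 5--42.

\bibitem[DHLS26]{DHLS26} C.~De~Lellis, J.~Hirsch, Z.~Lihn, and L.~Spolaor.
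Stationary varifolds with singularities~II.
arXiv:2609.20647, 2026.

\bibitem[Fed69]{Fed69} H.~Federer.
\emph{Geometric measure theory}. Springer, New York, 1969.

\bibitem[GL86]{GL86} N.~Garofalo and F.-H. Lin.
Monotonicity properties of variational integrals, $A_p$ weights and unique
continuation.
\emph{Indiana Univ. Math. J.} 35 (1986), 245--268.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Springer, Berlin, 2001.

\bibitem[KNS78]{KNS78} D.~Kinderlehrer, L.~Nirenberg, and J.~Spruck.
Regularity in elliptic free boundary problems.~I.
\emph{J. Analyse Math.} 34 (1978), 86--119.

\bibitem[KO97]{KO97} K.~Kurdyka and P.~Orro.
Distance g\'eod\'esique sur un sous-analytique.
\emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 173--182.

\bibitem[Kuc05]{Kuc05} P.~Kuchment.
Quantum graphs.~II. Some spectral properties of quantum and combinatorial
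graphs.
\emph{J. Phys. A} 38 (2005), 4887--4900.

\bibitem[Men16a]{Men16a} U.~Menne.
Weakly differentiable functions on varifolds.
\emph{Indiana Univ. Math. J.} 65 (2016), 977--1088.

\bibitem[Men16b]{Men16b} U.~Menne.
Sobolev functions on varifolds.
\emph{Proc. Lond. Math. Soc. (3)} 113 (2016), 725--774. arXiv:1509.01178.

\bibitem[MS]{MS} U.~Menne and C.~Scharrer.
A priori bounds for geodesic diameter. Part~III. A Sobolev--Poincar\'e
inequality and applications to a variety of geometric variational problems.
arXiv:1709.05504.

\bibitem[OAI26a]{OAI26a} OpenAI.
Almost-everywhere regularity of stationary integral varifolds.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[OAI26b]{OAI26b} OpenAI.
A codimension-one bound for the singular set of a stationary integral varifold.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Sim23]{Sim23} L.~Simon.
Stable minimal hypersurfaces in $\mathbb R^{N+1+\ell}$ with singular set an
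arbitrary closed $K\subset\{0\}\times\mathbb R^\ell$.
\emph{Ann. of Math. (2)} 197 (2023), 1205--1234.

\bibitem[War42]{War42} S.~E. Warschawski.
On conformal mapping of infinite strips.
\emph{Trans. Amer. Math. Soc.} 51 (1942), 280--335.

\end{thebibliography}

\end{document}
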